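# Cambrian congruences and the weak order on Weyl posets

Claude

*Autonomous unpublished manuscript*

## Abstract

The vertices, faces and intervals of a Cambrian lattice can be encoded as Weyl posets, that is, as antisymmetric closed sets of roots. J. Gay and V. Pilaud ordered all Weyl posets into a lattice. They conjectured that the Cambrian vertex posets and interval posets form sublattices, and that the vertex posets are characterized by snakes. We prove both sublattice conjectures for every Weyl group and every Coxeter element. We disprove the snake conjecture and replace it by a criterion in terms of the Euler form, with a companion criterion for faces. We also prove a converse: the Cambrian congruences are exactly the finest lattice congruences of the weak order whose interval posets form a sublattice. In simply-laced type, we list all congruences with this property.

## 1. Introduction

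### 1.1. Historical background

In 1991, A. Björner and M. Wachs described intervals in the weak order on permutations as sets of linear extensions of posets [BW91]. G. Châtel and V. Pons later gave a similar description of Tamari intervals [CP15].

In 2019, G. Châtel, V. Pilaud and V. Pons extended the weak order to a lattice on *all* posets on $\{1,\dots,n\}$ [CPP19]. They showed that the posets coming from the elements and from the intervals of a type $A$ Cambrian lattice form sublattices, and likewise for permutree lattices with covering orientations. They also recognized the element posets among the interval posets by the existence of zigzag paths called *snakes*.

J. Gay and V. Pilaud carried this theory over to finite crystallographic root systems $\Phi$ [GP20]. They proved that the antisymmetric closed subsets of $\Phi$ form a lattice $\mathcal P(\Phi)$. To a Coxeter element $c$ they attached three families
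$$\mathsf{COEP}(c)\subseteq \mathsf{COFP}(c)\subseteq \mathsf{COIP}(c)\subseteq\mathcal P(\Phi),$$
which record the elements, faces and intervals of N. Reading's $c$-Cambrian lattice [Rea06]. They characterized $\mathsf{COIP}(c)$. The two sublattice statements and the snake characterization were left as conjectures outside type $A$ [GP20, Section 4.2].

### 1.2. Summary of results

**Sublattices.** Section 3 settles the two sublattice conjectures. The proof is short, and rests on N. Reading and D. Speyer's theorem that inversion sets of sortable elements are closed under intersection [RS11].

> **Theorem 3.3.** For every finite crystallographic root system $\Phi$ and every Coxeter element $c$, both $\mathsf{COEP}(c)$ and $\mathsf{COIP}(c)$ are sublattices of $\mathcal P(\Phi)$.

**Elements and faces.** In Section 4 we show that the snake conjecture is false (Proposition 4.3). The following statement takes its place. Here $\langle\cdot,\cdot\rangle$ is the Euler form of $c$.

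> **Theorem 4.1.** A poset $R\in\mathsf{COIP}(c)$ lies in $\mathsf{COEP}(c)$ if and only if every positive root is a sum $t+f$ with $t\in\mathbb N R^+$, $f\in-\mathbb N R^-$ and $\langle t,f\rangle=0$.

Theorem 4.2 characterizes $\mathsf{COFP}(c)$ in the same language.

**Other congruences.** Interval posets can be defined for every lattice congruence of the weak order. Section 5 shows that the sublattice property singles out the Cambrian congruences.

> **Theorems 5.1, 5.4, 5.6.** Let $\Theta$ be a lattice congruence whose interval posets form a sublattice of $\mathcal P(\Phi)$. Then $\Theta$ contains a Cambrian congruence, and $\Theta$ is generated by contractions inside standard parabolic subgroups of rank at most two. In simply-laced type, these congruences correspond bijectively to the oriented subgraphs of the Coxeter diagram.

**What remains open.** Outside simply-laced type, we prove only that these conditions on $\Theta$ are necessary. We do not decide whether they are sufficient.

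## 2. Background on Weyl posets and Cambrian lattices

This section fixes notation for the weak order (Section 2.1) and for congruences and their posets (Section 2.2). It then states the facts we use about sortable elements (Section 2.3) and hereditary algebras (Section 2.4).

### 2.1. The weak order

Let $\Phi=\Phi^+\sqcup\Phi^-$ be a finite crystallographic root system with inner product $(\cdot,\cdot)$. Let $W$ be its Weyl group, with simple reflections $S$, simple roots $\alpha_s$ and longest element $w_\circ$. For $w\in W$, put
$$\operatorname{inv}(w)=\Phi^+\cap w(\Phi^-),\qquad \operatorname{ninv}(w)=\Phi^+\setminus\operatorname{inv}(w)=\operatorname{inv}(ww_\circ).$$
The *weak order* is containment of inversion sets. It is a lattice, and $w\mapsto ww_\circ$ is an anti-automorphism.

For $J\subseteq S$, the set $\operatorname{inv}(w)\cap\Phi_J$ is the inversion set of an element $w_J\in W_J$, and $w\mapsto w_J$ is a lattice homomorphism. Every nonempty inversion set contains a simple root.

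A set $R\subseteq\Phi$ is *closed* if $\alpha,\beta\in R$ and $\alpha+\beta\in\Phi$ imply $\alpha+\beta\in R$. It is a *$\Phi$-poset* if moreover $R\cap -R=\emptyset$. Write $R^\pm=R\cap\Phi^\pm$. The set $\mathcal P(\Phi)$ of $\Phi$-posets is a lattice [GP20] under
$$R\preccurlyeq R'\iff R^+\supseteq R'^+\ \text{ and }\ R^-\subseteq R'^-.$$
The map $R\mapsto -R$ reverses this order.

The next lemma is a form of the known description of joins as closures; compare [Dye19, GP20]. We include a proof because several notions of closure are in use.

**Lemma 2.1.** *If a closed set $A\subseteq\Phi^+$ contains $\operatorname{inv}(x)$ and $\operatorname{inv}(y)$, then it contains $\operatorname{inv}(x\vee y)$.*

*Proof.* The set $I=\{z\in W:\operatorname{inv}(z)\subseteq A\}$ is a lower set. Suppose that $zs$ and $zt$ are distinct upper covers of $z$ lying in $I$. Then
$$\operatorname{inv}(zs\vee zt)=\operatorname{inv}(z)\sqcup z\big(\Phi^+_{\{s,t\}}\big).$$
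Each nonsimple root of $\Phi^+_{\{s,t\}}$ is the sum of $\alpha_s$ or $\alpha_t$ and a root of $\Phi^+_{\{s,t\}}$ of smaller height. Since $z\alpha_s,z\alpha_t\in A$, induction on height gives $zs\vee zt\in I$.

Downward induction now shows that each $z\in I$ lies below a unique maximal element of $I$. Taking $z=e$ shows that $I$ has a greatest element, so $I$ is closed under joins. ∎

### 2.2. Congruences and their posets

Let $\Theta$ be a lattice congruence of a finite lattice. Its classes are intervals, whose least and greatest elements we call *bottoms* and *tops*. A join of bottoms is a bottom, and a meet of tops is a top.

A join-irreducible element $j$ with lower cover $j_*$ is *contracted* if $j\equiv j_*$. Otherwise $j$ is a bottom. A congruence is determined by the join-irreducible elements that it contracts.

For $u\le v$ in $W$, define the $\Phi$-poset
$$R(u,v)=u(\Phi^+)\cap v(\Phi^+)=\operatorname{ninv}(v)\sqcup-\operatorname{inv}(u).$$

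**Definition 2.2.** Let $\Theta$ be a lattice congruence of the weak order. Its *interval posets* are the $R(u,v)$ with $u$ a bottom, $v$ a top and $u\le v$. Its *element posets* are those for which also $u\equiv v$.

### 2.3. Sortable elements

Let $c=s_1\cdots s_n$ be a Coxeter element. Orient each edge of the Coxeter diagram as $s\to t$ if $s$ precedes $t$ in $c$. The diagram is a forest, so every orientation arises in this way.

The *Cambrian congruence* $\Theta_c$ is generated by the relations
$$t\equiv ts\equiv tst\equiv\cdots\equiv\underbrace{tst\cdots}_{m(s,t)-1}\qquad\text{for all arrows }s\to t.$$
Its bottoms are the *$c$-sortable* elements, and they form a sublattice of $W$. Its tops are the elements $v$ for which $vw_\circ$ is $c^{-1}$-sortable [Rea07].

The families $\mathsf{COIP}(c)$ and $\mathsf{COEP}(c)$ are the interval posets and the element posets of $\Theta_c$. The family $\mathsf{COFP}(c)$ comes from those intervals of the Cambrian lattice that are vertex sets of faces of the $c$-associahedron. These are exactly the intervals whose greatest element is the join of their atoms [Rea05].

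### 2.4. Hereditary algebras

Write $\alpha_i=\alpha_{s_i}$. The *Euler form* of $c$ is the bilinear form with
$$\langle\alpha_i,\alpha_j\rangle=\begin{cases}0&i<j,\\ \tfrac12(\alpha_i,\alpha_i)&i=j,\\ (\alpha_i,\alpha_j)&i>j.\end{cases}$$
In particular $\langle x,x\rangle>0$ for $x\ne0$.

By [DR76], there is a finite-dimensional hereditary algebra $H$ with the following properties, after rescaling $(\cdot,\cdot)$ on each component of $\Phi$. Its modules are the representations of a valued quiver on the Coxeter diagram.

- **(H1)** Dimension vectors give a bijection from indecomposable modules to $\Phi^+$. An indecomposable module has no self-extensions, and its nonzero endomorphisms are invertible.
- **(H2)** We have $\langle\underline\dim L,\underline\dim M\rangle=\dim\operatorname{Hom}(L,M)-\dim\operatorname{Ext}^1(L,M)$. If $L$ and $M$ are indecomposable, at most one of the two terms is nonzero.

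A *torsion-free class* is a class of modules closed under submodules and extensions. A *torsion class* is closed under quotients and extensions. For a class $\mathcal C$, put
$$\mathcal C^\perp=\{M:\operatorname{Hom}(\mathcal C,M)=0\},\qquad {}^\perp\mathcal C=\{M:\operatorname{Hom}(M,\mathcal C)=0\}.$$

The next theorem is due to C. Ingalls and H. Thomas for quivers [IT09]. For valued quivers it is the case $m=1$ of the correspondence between sortable elements and co-aisles in [STW25, Chapter 9].

**Theorem 2.3.** *For $u$ $c$-sortable, let $\mathcal F_u$ consist of the direct sums of indecomposable modules with dimension vectors in $\operatorname{inv}(u)$. Then $u\mapsto\mathcal F_u$ is an isomorphism from the lattice of $c$-sortable elements to the lattice of torsion-free classes.*

Applying this to $H^{\mathrm{op}}$ and $c^{-1}$, the tops $v$ of $\Theta_c$ correspond to the torsion classes $\mathcal T_v$, whose indecomposable modules have the dimension vectors $\operatorname{ninv}(v)$.

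We have $u\le v$ exactly when $\mathcal T_v\cap\mathcal F_u=0$, that is, when $\operatorname{Hom}(\mathcal T_v,\mathcal F_u)=0$. The top of the class of $u$ is the least top above $u$. Hence
$$u\equiv v\pmod{\Theta_c}\iff \mathcal T_v={}^\perp\mathcal F_u\iff \mathcal F_u=\mathcal T_v^\perp. \tag{2.1}$$

A subcategory is *wide* if it is closed under kernels, cokernels and extensions. We need two further results.

- **(H3)** A wide subcategory is equivalent to the module category of a hereditary algebra. A proper inclusion of wide subcategories strictly increases the number of simple objects [IT09, HK16].
- **(H4)** (A. Schofield; see [Rin96].) Let $M$ be indecomposable, with support of size $k$. Exactly $k-1$ wide subcategories have two simple objects and contain $M$ as a nonsimple object. For each of them, the simple objects can be named $X,Y$ so that there is an exact sequence
$$0\to Y^b\to M\to X^a\to0\qquad\text{with }a,b\ge1.$$

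We call $(X,Y)$ a *Schofield pair* for $M$. Note that $\operatorname{Hom}(X,Y)=\operatorname{Hom}(Y,X)=0$.

## 3. Sublattices of Weyl posets

We first translate the sublattice property into a condition on inversion sets, for an arbitrary congruence. We then check this condition for Cambrian congruences.

**Definition 3.1.** A lattice congruence of the weak order is *intersective* if both of the following hold.

- **(B)** The sets $\operatorname{inv}(u)$, for $u$ a bottom, are closed under intersection.
- **(T)** The sets $\operatorname{ninv}(v)$, for $v$ a top, are closed under intersection.

For example, the trivial congruence in type $A_2$ is not intersective. The set $\operatorname{inv}(st)\cap\operatorname{inv}(ts)=\{\alpha_s+\alpha_t\}$ is not an inversion set.

**Proposition 3.2.** *The interval posets of $\Theta$ form a sublattice of $\mathcal P(\Phi)$ if and only if $\Theta$ is intersective. In that case the element posets also form a sublattice, and*
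$$R(u,v)\wedge R(u',v')=R(u\wedge u',v\wedge v'),\qquad R(u,v)\vee R(u',v')=R(u\vee u',v\vee v').$$

*Proof.* Suppose that $\Theta$ is intersective, and let $R=R(u,v)$ and $R'=R(u',v')$ be interval posets. By (B), the element $u\wedge u'$ is a bottom and
$$\operatorname{inv}(u\wedge u')=\operatorname{inv}(u)\cap\operatorname{inv}(u').$$
Since $v\wedge v'$ is a top, $P=R(u\wedge u',v\wedge v')$ is an interval poset. It is a lower bound for $R$ and $R'$.

Let $Q\in\mathcal P(\Phi)$ be any lower bound for $R$ and $R'$. Then $Q^-\subseteq R^-\cap R'^-=P^-$. The closed set $Q^+$ contains $\operatorname{inv}(vw_\circ)$ and $\operatorname{inv}(v'w_\circ)$. By Lemma 2.1, it contains
$$\operatorname{inv}(vw_\circ\vee v'w_\circ)=\operatorname{ninv}(v\wedge v')=P^+.$$
Thus $Q\preccurlyeq P$, and $P$ is the meet of $R$ and $R'$.

The map $w\mapsto ww_\circ$ exchanges (B) and (T), and $-R(u,v)=R(vw_\circ,uw_\circ)$. The formula for joins follows by this symmetry.

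If $u\equiv v$ and $u'\equiv v'$, then $u\wedge u'\equiv v\wedge v'$ and $u\vee u'\equiv v\vee v'$. So the element posets form a sublattice too.

Conversely, suppose that the interval posets form a sublattice. For bottoms $u$ and $u'$, the meet of $R(u,w_\circ)=-\operatorname{inv}(u)$ and $R(u',w_\circ)=-\operatorname{inv}(u')$ in $\mathcal P(\Phi)$ is their intersection. This gives (B). For tops $v$ and $v'$, the join of $R(e,v)=\operatorname{ninv}(v)$ and $R(e,v')=\operatorname{ninv}(v')$ is their intersection. This gives (T). ∎

**Theorem 3.3.** *Both $\mathsf{COEP}(c)$ and $\mathsf{COIP}(c)$ are sublattices of $\mathcal P(\Phi)$.*

*Proof.* Condition (B) for $\Theta_c$ is proved in [RS11]. It also follows from Theorem 2.3, because an intersection of torsion-free classes is a torsion-free class. Condition (T) for $\Theta_c$ is condition (B) for $\Theta_{c^{-1}}$. Now apply Proposition 3.2. ∎

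## 4. Cambrian elements and faces

Here we recognize the element posets (Section 4.1) and the face posets (Section 4.2) among the Cambrian interval posets. We then apply the first criterion to snakes (Section 4.3).

Fix $R=R(u,v)\in\mathsf{COIP}(c)$, and put
$$\mathcal T=\mathcal T_v,\qquad\mathcal F=\mathcal F_u,\qquad\mathcal H=\mathcal T^\perp\cap{}^\perp\mathcal F.$$
The dimension vectors of the modules in $\mathcal T$ form the monoid $\mathbb NR^+$, and those of the modules in $\mathcal F$ form $-\mathbb NR^-$. By (H2), the dimension vectors of the indecomposable modules in $\mathcal H$ form the set
$$R^0=\big\{\beta\in\Phi^+:\ \langle\alpha,\beta\rangle\le0\text{ for all }\alpha\in R^+,\ \ \langle\beta,-\alpha\rangle\le0\text{ for all }\alpha\in R^-\big\}.$$

### 4.1. Elements

**Theorem 4.1.** *For $R\in\mathsf{COIP}(c)$, the following are equivalent.*

1. *$R\in\mathsf{COEP}(c)$.*
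2. *Every $\beta\in\Phi^+$ is a sum $t+f$ with $t\in\mathbb NR^+$, $f\in-\mathbb NR^-$ and $\langle t,f\rangle=0$.*
3. *$R^0=\emptyset$.*

*Proof.* (1)⇒(2). By (2.1), $(\mathcal T,\mathcal F)$ is a torsion pair. Let $M$ be the indecomposable module of dimension $\beta$. It sits in an exact sequence $0\to T\to M\to F\to0$ with $T\in\mathcal T$ and $F\in\mathcal F$. Since $H$ is hereditary, the maps
$$\operatorname{Ext}^1(M,M)\to\operatorname{Ext}^1(T,M)\to\operatorname{Ext}^1(T,F)$$
are surjective. So $\operatorname{Ext}^1(T,F)=0$. Also $\operatorname{Hom}(T,F)=0$, and we may take $t=\underline\dim T$ and $f=\underline\dim F$.

(2)⇒(3). Suppose $\beta\in R^0$, and write $\beta=t+f$ as in (2). Then
$$0\ \ge\ \langle t,\beta\rangle+\langle\beta,f\rangle=\langle t,t\rangle+\langle f,f\rangle.$$
This forces $t=f=0$, a contradiction.

(3)⇒(1). We have $\mathcal F\subseteq\mathcal T^\perp$. Let $L\in\mathcal T^\perp$. Its torsion submodule for the pair $({}^\perp\mathcal F,\mathcal F)$ lies in $\mathcal H=0$, so $L\in\mathcal F$. Hence $\mathcal F=\mathcal T^\perp$, and (2.1) applies. ∎

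### 4.2. Faces

The poset $R$ corresponds to the interval $[\mathcal F,\mathcal T^\perp]$ of torsion-free classes. S. Asai and C. Pfeifer proved that the greatest element of this interval is the join of its atoms exactly when $\mathcal H$ is wide [AP22]. We express this condition in terms of roots.

**Theorem 4.2.** *Let $R\in\mathsf{COIP}(c)$, and let $U$ be the real span of $R^0$. Then $R\in\mathsf{COFP}(c)$ if and only if*
$$U\cap\mathbb NR^+=U\cap\mathbb NR^-=\{0\}.$$

*Proof.* Suppose that both intersections are zero. The class $\mathcal H$ is closed under extensions. The image of a map $\varphi$ in $\mathcal H$ is a quotient of a module in ${}^\perp\mathcal F$ and a submodule of a module in $\mathcal T^\perp$, so it lies in $\mathcal H$. Hence the kernel $K$ and the cokernel $C$ of $\varphi$ have dimension vectors in $U$.

Let $T$ be the $\mathcal T$-torsion submodule of $C$. Since $C\in{}^\perp\mathcal F$, we have $C/T\in\mathcal H$. So $\underline\dim T\in U\cap\mathbb NR^+$, which gives $T=0$ and $C\in\mathcal H$.

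Let $K'$ be the ${}^\perp\mathcal F$-torsion submodule of $K$. Since $K\in\mathcal T^\perp$, we have $K'\in\mathcal H$. So $K/K'\in\mathcal F$ has its dimension vector in $U$, which gives $K=K'\in\mathcal H$. Thus $\mathcal H$ is wide.

Conversely, suppose that $\mathcal H$ is wide. Let $X_1,\dots,X_r$ be its simple objects. By (H3), they have injective hulls $I_j$ and projective covers $P_j$ in $\mathcal H$. The numbers $\langle\underline\dim X_i,\underline\dim I_j\rangle$ and $\langle\underline\dim P_j,\underline\dim X_i\rangle$ are positive for $i=j$ and zero otherwise.

Let $T\in\mathcal T$ have dimension vector $\sum a_i\,\underline\dim X_i$. Since $\operatorname{Hom}(T,I_j)=0$, we get $\langle\underline\dim T,\underline\dim I_j\rangle\le0$. So every $a_j\le0$, and $T=0$. The same argument, using $\operatorname{Hom}(P_j,F)=0$, applies to $F\in\mathcal F$. ∎

### 4.3. Snakes

Let $<_c$ be the order on $\Phi^+$ given by the $c$-sorting word of $w_\circ$. A *$c$-snake* in $R$ is a sequence $\gamma_1,\dots,\gamma_p$ of roots of $R$ with alternating signs, such that $\alpha<_c\beta$ whenever a positive term $\alpha$ is adjacent to a negative term $-\beta$. A *$c$-snake decomposition* of $\beta\in\Phi^+$ is an expression
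$$\beta=\lambda_1|\gamma_1|+\cdots+\lambda_p|\gamma_p|$$
with natural numbers $\lambda_i$, where $|\gamma|$ is the positive root in $\{\pm\gamma\}$. We take absolute values as in type $A$. Without them, closedness would force the sum to lie in $R$.

The snake conjecture asserts that $R\in\mathsf{COIP}(c)$ lies in $\mathsf{COEP}(c)$ exactly when every root has such a decomposition. It fails whether or not zero coefficients are allowed.

**Proposition 4.3.**

1. *If the $\lambda_i$ must be positive, the snake condition is not necessary in type $D_4$.*
2. *If the $\lambda_i$ may vanish, the snake condition is not sufficient in type $A_4$.*

*Proof.* A product of distinct commuting simple reflections is sortable for every Coxeter element. Both posets below therefore lie in $\mathsf{COIP}(c)$.

(1) Let $c=s_1s_2s_3s_4$, where $s_4$ is the central node of $D_4$. Take $u=s_4$ and $vw_\circ=s_1s_2s_3$, so that
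$$R=\{\alpha_1,\alpha_2,\alpha_3,-\alpha_4\}.$$
We have $\langle\alpha_i,\alpha_4\rangle=0$ for $i\le3$, so $R\in\mathsf{COEP}(c)$ by Theorem 4.1. A snake that contains $\alpha_1$, $\alpha_2$ and $\alpha_3$ contains $-\alpha_4$ at least twice. Hence the root $\alpha_1+\alpha_2+\alpha_3+\alpha_4$ has no snake decomposition with positive coefficients.

(2) Let $c=s_1s_2s_3s_4$, with the nodes of $A_4$ numbered along the path. Then $\alpha_1<_c\alpha_2<_c\alpha_3<_c\alpha_4$. Take $u=s_2s_4$ and $vw_\circ=s_1s_3$, so that
$$R=\{\alpha_1,-\alpha_2,\alpha_3,-\alpha_4\}.$$
The snake $\alpha_3,-\alpha_4,\alpha_1,-\alpha_2$ decomposes every positive root with nonnegative coefficients. For $\beta=\alpha_2+\alpha_3$, however, the only candidate in Theorem 4.1(2) is $t=\alpha_3$ and $f=\alpha_2$. Since $\langle\alpha_3,\alpha_2\rangle\neq0$, we have $R\notin\mathsf{COEP}(c)$. ∎

## 5. Intersective congruences

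We now turn to the converse of Theorem 3.3. We show that an intersective congruence contains a Cambrian congruence (Section 5.1) and is generated in rank two (Section 5.2). The simply-laced classification follows (Section 5.3).

### 5.1. The finest intersective congruences

**Theorem 5.1.** *Every intersective congruence contains a Cambrian congruence. The Cambrian congruences are exactly the minimal intersective congruences.*

*Proof.* Let $\Theta$ be intersective, and fix an edge $\{s,t\}$ of the diagram, with $m=m(s,t)$. Let $a_i=sts\cdots$ and $b_i=tst\cdots$ have length $i$. Number the roots of $\Phi^+_{\{s,t\}}$ as $\gamma_1,\dots,\gamma_m$ so that
$$\operatorname{inv}(a_i)=\{\gamma_1,\dots,\gamma_i\},\qquad\operatorname{inv}(b_j)=\{\gamma_{m-j+1},\dots,\gamma_m\}.$$

Suppose that $a_{i-1}\not\equiv a_i$ and $b_{j-1}\not\equiv b_j$ for some $2\le i,j\le m-1$. Then the join-irreducible elements $a_i$ and $b_j$ are bottoms. The intersection of their inversion sets contains no simple root. By (B) it is an inversion set, so it is empty. Therefore $i+j\le m$.

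Let $v$ and $v'$ be the tops of the classes of $a_{i-1}$ and $b_{j-1}$. We have $v\ge a_{i-1}$ and $v\not\ge a_i$, so $v_{\{s,t\}}=a_{i-1}$. Likewise $v'_{\{s,t\}}=b_{j-1}$. Hence
$$\operatorname{ninv}(v)\cap\operatorname{ninv}(v')\cap\Phi_{\{s,t\}}=\{\gamma_i,\dots,\gamma_{m-j+1}\}.$$
By (T), this is an inversion set. But it is nonempty and contains no simple root, a contradiction.

On each edge, therefore, $a_1\equiv\cdots\equiv a_{m-1}$ or $b_1\equiv\cdots\equiv b_{m-1}$. Orienting the edges accordingly gives a Coxeter element $c$ with $\Theta_c\subseteq\Theta$.

Cambrian congruences are intersective. They are also pairwise incomparable, because for an arrow $s\to t$ the congruence $\Theta_c$ contracts $ts$ and does not contract $st$. The second assertion follows. ∎

### 5.2. Generation in rank two

By Theorem 2.3, we may regard a congruence containing $\Theta_c$ as a congruence on the torsion-free classes of $H$. Write $\mathcal F(\mathcal C)$ for the smallest torsion-free class containing $\mathcal C$. It consists of the modules filtered by submodules of members of $\mathcal C$.

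The next two lemmas are standard in the lattice theory of torsion classes [MS17, DIRRT23]. We give their short proofs.

**Lemma 5.2.** *Let $\mathcal W$ be wide. Every map from a module $N\in\mathcal W$ to a module $F\in\mathcal F(\mathcal W)$ has its kernel and its image in $\mathcal W$.*

*Proof.* We induct on the length of $F$, the case $F=0$ being clear. Choose $F'\subsetneq F$ such that $F/F'$ embeds in some $N'\in\mathcal W$. The kernel $K$ of the composite $N\to F/F'\subseteq N'$ lies in $\mathcal W$. The kernel of $N\to F$ is the kernel of $K\to F'$, which lies in $\mathcal W$ by induction. The image is the cokernel of the inclusion of this kernel in $N$, so it also lies in $\mathcal W$. ∎

Let $M$ be indecomposable, and apply Lemma 5.2 to the wide subcategory $\operatorname{add}M$. It shows that every nonzero map from $M$ to a module in $\mathcal F(M)$ is injective. So $\mathcal F(M)$ is join-irreducible, with lower cover
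$$\mathcal F(M)_*=\mathcal F(M)\cap M^\perp.$$
Every torsion-free class is a join of such classes, so these are all the join-irreducible elements. We say that a congruence *contracts $M$* if it contracts $\mathcal F(M)$.

**Lemma 5.3.** *Let $(X,Y)$ be a Schofield pair for $M$. A congruence that contracts $X$ or $Y$ also contracts $M$.*

*Proof.* The class $\mathcal G=\mathcal F(X)\vee\mathcal F(Y)$ contains $M$. It suffices to find $\mathcal G'\equiv\mathcal G$ with $M\notin\mathcal G'$, since then $\mathcal F(M)\equiv\mathcal F(M)\cap\mathcal G'\subsetneq\mathcal F(M)$.

If $Y$ is contracted, take $\mathcal G'=\mathcal F(X)\vee\mathcal F(Y)_*$. This class lies in $Y^\perp$, whereas $\operatorname{Hom}(Y,M)\ne0$.

If $X$ is contracted, take $\mathcal G'=\mathcal F(X)_*\vee\mathcal F(Y)$. We have $\mathcal F(X)_*\subseteq X^\perp\cap Y^\perp\subseteq M^\perp$. A nonzero map $M\to Y$ would give a nonzero, noninvertible endomorphism of $M$, so also $\mathcal F(Y)\subseteq M^\perp$. Thus $\mathcal G'\subseteq M^\perp$. ∎

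**Theorem 5.4.** *An intersective congruence is generated by the join-irreducible elements that it contracts in standard parabolic subgroups of rank at most two.*

*Proof.* Let $\Theta$ be intersective, and choose $\Theta_c\subseteq\Theta$ by Theorem 5.1. Let $\Theta'\subseteq\Theta$ be generated by the contractions in the statement. Then $\Theta_c\subseteq\Theta'$, so both are congruences on the torsion-free classes of $H$.

Suppose that $\Theta'\ne\Theta$. Choose an indecomposable module $M$ of least length that is contracted by $\Theta$ and not by $\Theta'$. Its support has size at least three. By (H4), it has two Schofield pairs $(X_1,Y_1)$ and $(X_2,Y_2)$, belonging to distinct wide subcategories $\mathcal W_1$ and $\mathcal W_2$. By (H3), the wide subcategory $\mathcal W_1\cap\mathcal W_2$ has only one simple object, so
$$\mathcal W_1\cap\mathcal W_2=\operatorname{add}M.$$

By Lemma 5.3, $\Theta'$ contracts none of $X_1,Y_1,X_2,Y_2$. These modules are shorter than $M$, so $\Theta$ does not contract them either. Hence each $\mathcal F(\mathcal W_i)=\mathcal F(X_i)\vee\mathcal F(Y_i)$ is a bottom for $\Theta$. By (B), so is
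$$\mathcal G=\mathcal F(\mathcal W_1)\cap\mathcal F(\mathcal W_2).$$
Note that $M\in\mathcal G$.

Let $L\in\mathcal G$, and let $L'\subseteq L$ be the sum of the images of all maps $M\to L$. Then $L'$ is the image of a map $M^k\to L$. By Lemma 5.2, it lies in $\mathcal W_1\cap\mathcal W_2=\operatorname{add}M$.

In particular $\operatorname{Ext}^1(M,L')=0$. So every map $M\to L/L'$ lifts to $L$, and is therefore zero. Thus $L$ is an extension of a module in $M^\perp$ by a module in $\operatorname{add}M$. We have shown that
$$\mathcal G\subseteq\mathcal F(M)\vee M^\perp.$$

Since $\Theta$ contracts $M$, we have $\mathcal F(M)\vee M^\perp\equiv\mathcal F(M)_*\vee M^\perp=M^\perp$. Intersecting with $\mathcal G$ gives $\mathcal G\equiv\mathcal G\cap M^\perp$. The latter class does not contain $M$, which contradicts the fact that $\mathcal G$ is a bottom. ∎

### 5.3. The simply-laced classification

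Let $J_1,\dots,J_k\subseteq S$ be disjoint sets, each connected in the Coxeter diagram. Declare two torsion-free classes of $H$ equivalent if, for each $i$, they contain the same modules supported on $J_i$. This is a lattice congruence, because each map $w\mapsto w_{J_i}$ is a lattice homomorphism. Let $\Theta(c;J_1,\dots,J_k)\supseteq\Theta_c$ be the corresponding congruence of $W$.

**Proposition 5.5.** *In every type, $\Theta(c;J_1,\dots,J_k)$ is intersective.*

*Proof.* For a module $M$, let $M|_{J_i}$ be the module obtained by keeping only the spaces and maps on $J_i$. This operation is exact.

Collapsing the sets $J_i$ in the Coxeter diagram leaves a forest. So the $J_i$ can be ordered compatibly with all the arrows between them. A module supported on $J=\bigcup J_i$ therefore has a filtration whose factors are the modules $M|_{J_i}$.

For a torsion-free class $\mathcal F$, put
$$\mathcal B(\mathcal F)=\{M\text{ supported on }J:\ M|_{J_i}\in\mathcal F\text{ for all }i\}.$$
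By exactness, this is a torsion-free class, and the filtration shows that it is contained in $\mathcal F$. It is equivalent to $\mathcal F$ and depends only on the equivalence class of $\mathcal F$. So it is the bottom of that class. Condition (B) now follows from
$$\mathcal B(\mathcal F)\cap\mathcal B(\mathcal F')=\mathcal B(\mathcal F\cap\mathcal F').$$

A torsion pair restricts to a torsion pair on the modules supported on $J_i$. The equivalence can therefore also be defined using torsion classes, and the same argument proves (T). ∎

An *oriented subgraph* $Q$ of the Coxeter diagram consists of a subset of $S$, a set of edges between its elements, and an orientation of each of these edges. Let $\Theta_Q$ be the congruence generated by contracting

- every $s\in S$ that is not a vertex of $Q$, and
- every $st$, with $s$ and $t$ adjacent in the diagram, for which $s\to t$ is not an arrow of $Q$.

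**Theorem 5.6.** *Let $\Phi$ be simply-laced. Then $Q\mapsto\Theta_Q$ is a bijection from the oriented subgraphs of the Coxeter diagram to the lattice congruences whose interval posets form a sublattice of $\mathcal P(\Phi)$.*

*Proof.* By Proposition 3.2, we must classify the intersective congruences. In simply-laced type, the join-irreducible elements of standard parabolic subgroups of rank at most two are the simple reflections and the products $st$ of adjacent ones. Call these elements *small*.

Given $Q$, extend its orientation to the whole diagram, and let $c$ be the resulting Coxeter element. Let $J_1,\dots,J_k$ be the components of $Q$, and put $\Theta=\Theta(c;J_1,\dots,J_k)$. Since the diagram is a forest, an edge lies inside some $J_i$ exactly when it belongs to $Q$.

The small $c$-sortable elements are the simple reflections $s$, and the products $st$ with $s\to t$. Their inversion sets are $\{\alpha_s\}$ and $\{\alpha_s,\alpha_s+\alpha_t\}$. Hence the small elements that $\Theta$ leaves uncontracted are exactly the vertices and arrows of $Q$. By Proposition 5.5 and Theorem 5.4, $\Theta$ is intersective and equals $\Theta_Q$. This also shows that $\Theta_Q$ determines $Q$.

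Conversely, let $\Theta$ be intersective. By Theorem 5.1, it contracts at least one of $st$ and $ts$ for each edge $\{s,t\}$. By Lemma 5.3, it contracts both if it contracts $s$ or $t$. Its uncontracted small elements therefore form an oriented subgraph $Q$, and Theorem 5.4 gives $\Theta=\Theta_Q$. ∎

**Corollary 5.7.** *Let $\Phi$ be irreducible and simply-laced of rank $n$. Among the congruences that contract no simple reflection, exactly $3^{n-1}$ have interval posets forming a sublattice of $\mathcal P(\Phi)$. Of these, $2^{n-1}$ are Cambrian.*

*Proof.* Each of the $n-1$ edges is either omitted or given one of two orientations. The Cambrian congruences are those in which no edge is omitted. ∎

In type $A$, these are the permutree congruences with covering orientations treated in [CPP19]. The corollary shows that there are no other examples among congruences that contract no simple reflection.
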